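\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\xib}{\overline{\xi}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\KSp}{KSp}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\CH}{CH}

\newtheorem*{MT}{Theorem}
\newtheorem*{GP}{General Position}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Symplectic bundles up to $\Aff^1$-concordance]{Symplectic
bundles on projective schemes up to $\Aff^1$-concordance}
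\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective scheme of dimension~$n$ over an infinite
field, and let $r \geq n$ be a positive even integer.  We prove that
every element of rank~$r$ in the symplectic Grothendieck--Witt group
of~$X$ is the class of a symplectic bundle, and that two bundles of
rank~$r$ with the same class are joined by a chain of families over
the affine line.  Consequently, over an algebraically closed field of
characteristic not~$2$, vector bundles on a smooth projective surface
are classified up to $\Aff^1$-concordance by their rank and Chern
classes.  This answers a question of Asok, Kebekus, and Wendt:
$\PP^1$-bundles over~$\PP^2$ that are $\Aff^1$-weakly equivalent are
$\Aff^1$-$h$-cobordant.
\end{abstract}

\maketitle

We work over an infinite field~$k$, and vector bundles have constant
rank.  Given a line bundle~$L$ on a scheme~$X$, a \emph{symplectic
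bundle} is a vector bundle with a nondegenerate alternating form
$\pair{\cdot}{\cdot}$ taking values in~$L$.  On a product $X \times
T$, the values lie in the pullback of~$L$.  For a vector bundle~$N$,
we write $H(N)$ for $N \oplus (N^\vee \otimes L)$ with the form
$\pair{(a,b)}{(a',b')} = b'(a) - b(a')$.  The Grothendieck--Witt group
$\KSp(X,L)$ is generated by the isometry classes of symplectic
bundles, subject to the relations
\[
  [V \oplus V'] = [V] + [V'] \qquad\text{and}\qquad
  [V] = [N^\perp/N] + [H(N)],
\]
where $N$ is any isotropic subbundle of~$V$.  Two symplectic bundles
on~$X$ are \emph{directly concordant} if they are isometric to the
fibers at $0$ and~$1$ of a symplectic bundle on $X \times \Aff^1$.
The equivalence relation that this generates is
\emph{$\Aff^1$-concordance}, or \emph{concordance} for short.  The
same terms apply to vector bundles without a form.

Our main result classifies symplectic bundles up to concordance once
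the rank reaches the dimension.

\begin{MT}
Let $X$ be a projective $k$-scheme of dimension~$n$, let $L$ be a line
bundle on~$X$, and let $r \geq n$ be a positive even integer.  Then
every element of rank~$r$ in $\KSp(X,L)$ is the class of a symplectic
bundle of rank~$r$, and any two symplectic bundles of rank~$r$ with
the same class are concordant.
\end{MT}

\begin{remark}
Three comments clarify the scope of the statement.
\begin{enumerate}
\item[1.]
The scheme $X$ may be singular or nonreduced, and $k$ may have any
characteristic.  If $X$ is smooth and $\operatorname{char} k \neq 2$,
then $\KSp(X,L)$ is the group $\GW^{[2]}_0(X,L)$ of~\cite{Sch}, which
is homotopy invariant.  In that case concordant bundles have equal
classes, so the concordance classes of rank~$r$ are in bijection with
the elements of rank~$r$ in $\KSp(X,L)$.

\item[2.]
A symplectic bundle of rank two is a vector bundle~$E$ of rank two
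with an isomorphism $\det E \cong L$.  Thus the case $r = n = 2$
covers all rank two bundles on surfaces.

\item[3.]
Chains cannot be replaced by single families.  For any given Chern
classes, $\PP^2_{\mathbb C}$ carries infinitely many rank two bundles,
no two of which are directly concordant \cite[Theorem~1.2]{AKW}.
\end{enumerate}
\end{remark}

The Theorem is a projective counterpart of the splitting and
cancellation theorems for symplectic modules~\cite{Bass}, by which
bundles of large rank on an affine scheme are classified up to
isometry by their stable classes.  Nothing of the kind holds up to
isometry on a projective scheme, where bundles have moduli.  The
Theorem says that the affine classification returns if isometry is
relaxed to concordance.

Concordance is well understood on smooth projective curves.  There
Hogadi and Yadav~\cite{HY} show that vector bundles are classified by
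rank and determinant, and Dubey and Pawar~\cite{DP} treat symplectic
bundles.  In dimension two, the closest work concerns rank two bundles
on~$\PP^2$.  Families constructed by Str{\o}mme~\cite{Str} show that
the moduli of bundles with given Chern classes is connected, although
it has infinitely many irreducible components.  Asok, Kebekus, and
Wendt~\cite{AKW} prove that such bundles are concordant when the
polynomial $d^2 - c_1 d + c_2$ has an integer root, that is, when the
Chern classes are those of a split bundle.  They leave the other Chern
classes open.  We obtain the answer for all Chern classes, all ranks,
and all smooth surfaces.

\begin{cor} \label{surfaces}
Let $X$ be a smooth connected projective surface over an algebraically
closed field of characteristic not~$2$.  Two vector bundles on~$X$ are
concordant if and only if they have the same rank and the same Chern
classes in $\CH^*(X)$.
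\end{cor}

The principal application is to the $\Aff^1$-$h$-cobordisms of Asok
and Morel~\cite{AM}.  These are proper surjective families
over~$\Aff^1$, with smooth total space, whose fibers at $0$ and~$1$
are smooth and are included by $\Aff^1$-weak equivalences.  Varieties
joined by a chain of them are \emph{$\Aff^1$-$h$-cobordant}.  Asok,
Kebekus, and Wendt classify $\PP^1$-bundles over~$\PP^2$ up to
$\Aff^1$-weak equivalence, and they raise the question whether two of
these threefolds can be $\Aff^1$-weakly equivalent without being
$\Aff^1$-$h$-cobordant \cite[Section~1.2]{AKW}.  They cannot.

\begin{cor} \label{cobordism}
Let $E$ and $E'$ be rank two bundles on~$\PP^2$ over an algebraically
closed field of characteristic not~$2$.  The following are equivalent:
\begin{enumerate}
\item[(i)]
$\PP(E)$ and $\PP(E')$ are $\Aff^1$-$h$-cobordant;
\item[(ii)]
$\PP(E)$ and $\PP(E')$ are $\Aff^1$-weakly equivalent;
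\item[(iii)]
$c_1(E)^2 - 4c_2(E) = c_1(E')^2 - 4c_2(E')$.
\end{enumerate}
\end{cor}

The existence half of the Theorem bears on the problem of deciding
which topological bundles are algebraic.  Schwarzenberger~\cite{Schw}
solved this problem on surfaces, and Atiyah and Rees~\cite{AR}, using
a construction of Horrocks~\cite{Hor}, solved it in rank two
on~$\PP^3$.  We obtain a statement in every dimension.

\begin{cor} \label{topological}
Let $X$ be a smooth connected complex projective variety with a paving
by affine spaces, such as a projective space or a flag variety.  Every
topological $\mathrm{Sp}_r(\mathbb C)$-bundle on~$X$ with $r \geq \dim
X$ is algebraic, and its algebraic model is unique up to concordance.
\end{cor}

Our argument does not reach rank $n-1$.  In particular, it does not
recover the theorem of Atiyah and Rees, and it does not classify rank
two bundles on~$\PP^3$ up to concordance.

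\section*{Proof of the Theorem}

Keep $X$, $L$, $n$, and $r$ as in the Theorem, and fix a very ample
line bundle $\OO(1)$ on~$X$.  We will present a class by a self-dual
monad that is allowed to degenerate, and then remove the degeneracy
locus one generic point at a time.  The operation that does so is a
form of algebraic surgery~\cite{Ran}, and monads of the shape it
produces are familiar from the bundles of~\cite{Hor}.  We begin with
two standard facts.

\begin{lemma} \label{stable}
Let $V$ be a symplectic bundle on~$X$.
\begin{enumerate}
\item[(a)]
If $N \subset V$ is an isotropic subbundle, then $V$ is concordant to
$(N^\perp/N) \oplus H(N)$.
\item[(b)]
There are a symplectic bundle~$V'$ and a direct sum~$F$ of line
bundles such that $V \oplus V'$ and $H(F)$ are concordant and have the
same class in $\KSp(X,L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the subsheaf $t^{-1}N[t] + N^\perp[t] + tV[t]$ of
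$V[t,t^{-1}]$ is a symplectic bundle on $X \times \Aff^1$ with the
required fibers.  For (b), let $V^-$ be $V$ with its form negated, and
choose a surjection $F \to V$ from a sum of line bundles, with
kernel~$N$.  The diagonal is a Lagrangian subbundle of $V \oplus V^-$,
while $N \subset F \subset H(F)$ is isotropic with $N^\perp/N = H(V)$.
By (a) and the defining relations, both $V \oplus V^- \oplus H(N)$ and
$H(F)$ are concordant to $H(V) \oplus H(N)$ and have its class.
\end{proof}

Let $T$ be either $\Spec k$ or a reduced affine $k$-scheme of finite
type and pure dimension one.  In the second case, fix finitely many
$k$-points of~$T$, called \emph{marked}.  Put $Y = X \times T$, so
that $\dim Y \leq r+1$.  The fibers of~$Y$ over the marked points are
the \emph{marked fibers}.

A \emph{frame} on~$Y$ consists of a symplectic bundle~$W$ of rank
$r+2p$ and maps $s_i : F_i \to W$ from line bundles, for $1 \leq i
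\leq p$, such that $\pair{s_i}{s_j} = 0$ for all $i$ and~$j$.  Its
\emph{degeneracy locus} is the closed set~$Z$ of points at which
$s_1,\ldots,s_p$ are linearly dependent.  Away from~$Z$ the $s_i$ span
an isotropic subbundle~$S$, and the \emph{reduction} $S^\perp/S$ is a
symplectic bundle of rank~$r$.

Given a frame, choose an index~$j$ and an integer~$m$.  Put $M =
\OO(m)$ and $P = L(-m)$, so that $H(M) = M \oplus P$.  Suppose that a
function $\sigma \in \OO(T)$ and maps
\[
  g : F_j \to M, \qquad v : P \to W, \qquad f : P \to M
\]
satisfy
\begin{equation} \label{isotropy}
  \pair{s_j}{v} + \sigma g = 0 \qquad\text{and}\qquad
  \pair{s_i}{v} = 0 \quad\text{for } i \neq j.
\end{equation}
Then we obtain a frame in $W' = W \oplus M \oplus P$, with $F_{p+1} =
P$, by setting
\[
  s'_j = (s_j,g,0), \qquad s'_{p+1} = (v,f,\sigma),
\]
and $s'_i = (s_i,0,0)$ for the remaining indices.  We call it a
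\emph{modification} of the given frame, and write $Z'$ for its
degeneracy locus.  Where $s'_{p+1}$ does not vanish, let $U \subset
W'$ be the line subbundle that it spans.

\begin{lemma} \label{modification}
A modification has the following properties.
\begin{enumerate}
\item[(a)]
Where $\sigma$ is invertible, there is an isometry $U^\perp/U \cong W$
taking $s'_i$ to~$s_i$ for all $i \leq p$.
\item[(b)]
Where $f$ is invertible, there is an isometry $U^\perp/U \cong W$
taking $s'_j$ to $s_j - vf^{-1}g$, and $s'_i$ to~$s_i$ for the other
$i \leq p$.
\item[(c)]
If $g$ vanishes on a marked fiber that meets neither $Z$ nor~$Z'$,
then the reductions of the two frames on that fiber are concordant.
\end{enumerate}
\end{lemma}
\begin{proof}
A local section $(x,a,b)$ of~$W'$ lies in~$U^\perp$ exactly when
$\pair{x}{v} + \sigma a - bf = 0$.  If $\sigma$ is invertible, every
section of $U^\perp/U$ has a unique representative with $b = 0$; in
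it, $x$ is arbitrary and determines~$a$.  If $f$ is invertible, there
is a unique representative with $a = 0$; in it, $x$ is arbitrary and
determines~$b$.  In either case, projection to~$x$ is the desired
isometry.

For (c), restrict to the marked fiber, where $\sigma$ is a scalar.  If
it is nonzero, the two reductions are isometric by~(a).  Suppose it is
zero.  Since $g = 0$, the equations~(\ref{isotropy}) remain true when
$\sigma$ is replaced by the coordinate~$\tau$ on a new copy
of~$\Aff^1$.  The resulting frame on $X \times \Aff^1$ is
nondegenerate where $\tau \neq 0$ by~(a), and where $\tau = 0$ by
hypothesis.  Its reduction is the required concordance.
\end{proof}

All general choices below rest on the dimension count underlying
Kleiman's transversality theorem~\cite{Kle}.

\begin{GP}
Let $B$ be a $k$-scheme of finite type, let $\Gamma$ be a
finite-dimensional vector space over~$k$, and let $D \subset \Gamma
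\times B$ be a closed set whose fiber over every point of~$B$ has
codimension at least~$c$.  Then the fiber of~$D$ over a general
element of~$\Gamma$ has dimension at most $\dim B - c$.  In
particular, it is empty if $c > \dim B$.
\end{GP}
\begin{proof}
We have $\dim D \leq \dim \Gamma + \dim B - c$, so the bound holds
over a dense open subset of~$\Gamma$.  This subset has $k$-points
because $k$ is infinite.
\end{proof}

Now consider a frame whose degeneracy locus~$Z$ misses the marked
fibers, and let $\xi$ be the generic point of an irreducible
component~$\xib$ of~$Z$.  If $T$ is a curve and $\xi$ is a closed
point, choose by prime avoidance a function $\sigma_0 \in \OO(T)$ that
has finitely many zeros and vanishes at the image of~$\xi$.  In all
other cases put $\sigma_0 = 0$.  The zero set $\Sigma \subset Y$
of~$\sigma_0$ contains~$\xi$, and since $n \leq r$ it satisfies
\begin{equation} \label{Sigma}
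  \dim \Sigma \leq r + \min(1, \dim \xib).
\end{equation}

Let $(R,\mm)$ be the local ring of~$Y$ at~$\xi$, and trivialize $L$,
$\OO(1)$, and the~$F_i$ over~$R$.  Suppose that $s_{d+1},\ldots,s_p$
are independent at~$\xi$, which is vacuous for $d = p$.  Their
orthogonal in~$W_\xi$, modulo their span, is a free symplectic
$R$-module~$\Wb$ of rank $r+2d$.  Let $z_1,\ldots,z_d \in \Wb$ be the
images of $s_1,\ldots,s_d$.  We call $(\Wb;z_1,\ldots,z_d)$ the
\emph{local model of size~$d$}.  The $z_i$ are pairwise orthogonal,
and they are independent at every point of the punctured spectrum
$\Omega = \Spec R \setminus \{\xi\}$.

The next lemma is the central step.  It allows us to exchange a vector
of the local model, to any precision, with little or no effect away
from~$Z$.

\begin{lemma} \label{exchange}
Let $1 \leq j \leq d$, let $a \geq 1$, and let $\sigma$ be a positive
power of~$\sigma_0$.  Suppose that $z \in \Wb$ satisfies
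$\pair{z_j}{z} = \sigma$ and $\pair{z_i}{z} = 0$ for $i \neq j$.  Then
there is a modification such that
\begin{enumerate}
\item[(i)]
$g$ vanishes on the marked fibers;
\item[(ii)]
$Z' \setminus Z$ is a finite set of closed points outside the marked
fibers, and is empty if $\xi$ is closed;
\item[(iii)]
the new frame has a local model of size~$d$, obtained from the old one
by replacing $z_j$ with a vector $z' \equiv z \pmod{\mm^a \Wb}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lift $z_j - z$ to a vector $w \in W_\xi$ orthogonal to
$s_{d+1},\ldots,s_p$.  Then $\pair{s_j}{w} + \sigma = 0$, and
$\pair{s_i}{w} = 0$ for $i \neq j$.  In other words, $(w,1)$ is a germ
of the coherent sheaf
\[
  \QQ \subset W \oplus (F_j^\vee \otimes L)
\]
of solutions of the linear equations~(\ref{isotropy}).  This sheaf
does not depend on~$m$, and the global sections of $\QQ \otimes
P^{-1}$ are the pairs $(v,g)$ allowed in a modification.

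A germ of a coherent sheaf on~$Y$ extends to a global section after
multiplication by a suitable form, of any large degree, that is
nonzero at~$\xi$.  For $m \gg 0$ there is therefore a global section
$(v_0,g,q)$ of $(\QQ \oplus F_j) \otimes P^{-1}$ whose germ at~$\xi$
is a unit multiple of $(w,1,1)$.  Multiplying it by a function on~$T$
that vanishes at the marked points, but not at the image of~$\xi$, we
arrange~(i).  Let $f_0 = gq : P \to M$.  Then $f_0$ is invertible
at~$\xi$, and $v_0 f_0^{-1} g = w$ in~$W_\xi$.

Let $\JJ$ be the ideal sheaf of~$Z$, so $\JJ_\xi = \mm$, and let $\NN
\subset W$ be the sheaf of sections orthogonal to all the~$s_i$.  For
$m \gg 0$, the sheaf
\[
  \JJ^a(\NN \oplus M) \otimes P^{-1}
  = \big(\JJ^a \NN \otimes L^{-1}(m)\big) \oplus \JJ^a L^{-1}(2m)
\]
is generated by a finite-dimensional space~$\Gamma$ of global
sections.  Let $(v,f)$ be the sum of $(v_0,f_0)$ and a general element
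of~$\Gamma$.  The equations~(\ref{isotropy}) still hold.  Moreover,
$f$ is invertible at~$\xi$, and $vf^{-1}g \equiv w \pmod{\mm^a
W_\xi}$.  Lemma~\ref{modification}(b) now gives~(iii).

By Lemma~\ref{modification}(a), the set $Z' \setminus Z$ lies
in~$\Sigma$.  At a point of $\Sigma \setminus Z$, the vectors
$s'_1,\ldots,s'_p$ span a fixed space of dimension~$p$.  As the
element of~$\Gamma$ varies, the value of~$s'_{p+1}$ at this point
ranges over a translate of the fiber of $S^\perp \oplus M$, which has
dimension $r+p+1$.  Degeneracy at the point is thus a condition of
codimension at least $r+1$.  Apply General Position to $\Sigma
\setminus Z$, using~(\ref{Sigma}), and to its intersection with the
marked fibers, which has dimension at most~$r$.  This gives~(ii).
\end{proof}

\begin{prop} \label{removal}
After finitely many modifications satisfying {\rm(i)} and {\rm(ii)} of
Lemma~\ref{exchange}, the point $\xi$ lies outside the degeneracy
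locus.
\end{prop}
\begin{proof}
We first record a local form of General Position.  Let $y_1,\ldots,y_l
\in \Wb$ be independent on~$\Omega$, and let $N \subset \Wb$ be a
submodule whose image in the fiber of~$\Wb$ at each point of~$\Omega$
has dimension at least $l+c$.  We claim the following.
\begin{enumerate}
\item[($*$)]
If $c \geq r+1$, every coset of~$N$ contains a vector~$y$ such that
$y_1,\ldots,y_l,y$ are independent on~$\Omega$.  If $c \geq r$, the
same holds with $\Omega \cap \Sigma$ in place of~$\Omega$.
\end{enumerate}
Indeed, the data extend to an affine neighborhood of~$\xi$.  After
shrinking it, we may assume that the hypotheses hold on the complement
of~$\xib$ in this neighborhood.  Add a general $k$-linear combination
of generators of~$N$ to a representative of the coset.  By General
Position and~(\ref{Sigma}), the locus to be avoided has dimension at
most $\dim Y - r - 1 \leq 0$ in the first case, and at most $\dim
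\Sigma - r \leq \dim \xib$ in the second.  It therefore
misses~$\Omega$, each point of which has closure of dimension greater
than $\dim \xib$.  This proves~($*$).

We stop modifying as soon as $\xi$ leaves the degeneracy locus.  Until
then, (ii) ensures that $\xi$ remains a generic point of that locus,
and that the locus misses the marked fibers.  Hence
Lemma~\ref{exchange} remains applicable.  There is always a local
model of size~$p$, and a local model of size~$0$ means that $\xi
\notin Z$.  So it suffices to pass from size $d > 0$ to size $d-1$,
that is, to arrange that $z_d \notin \mm\Wb$.

By induction on $j = 0,\ldots,d$, we will arrange that some vector $e
\in \Wb \setminus \mm\Wb$ is orthogonal to $z_1,\ldots,z_j$.  This is
trivial for $j = 0$.  Suppose it holds for some $j < d$.  The module
$\mm \cdot \{z_1,\ldots,z_j\}^\perp$ is a subbundle of rank $r+2d-j
\geq d+r+1$ on~$\Omega$.  By~($*$), we may change $e$ by an element of
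this module so that $z_1,\ldots,z_d,e$ are independent on~$\Omega$.
Pairing with these vectors gives a map $\Wb \to R^{d+1}$ whose
cokernel has finite length.  Since $\sigma_0 \in \mm$, the equations
\[
  \pair{z_{j+1}}{z} = \sigma, \qquad \pair{e}{z} = 0, \qquad
  \pair{z_i}{z} = 0 \quad\text{for } i \neq j+1
\]
have a solution $z \in \Wb$ when $\sigma$ is a high power
of~$\sigma_0$.

The solutions form a coset of a module that is a subbundle of rank
$r+d-1$ on~$\Omega$.  By~($*$), we may choose $z$ so that it and the
$d-1$ vectors $z_i$ with $i \neq j+1$ are independent on $\Omega \cap
\Sigma$.  They are independent on $\Omega \setminus \Sigma$ as well,
since there $z$ pairs nontrivially with~$z_{j+1}$ and the $z_i$ do
not.  Hence the image of the map $\Wb \to R^d$ given by pairing with
\[
  z_1,\ldots,z_j,\ z,\ z_{j+2},\ldots,z_d
\]
contains $\mm^a R^d$ for some~$a$.  Use Lemma~\ref{exchange} to
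replace $z_{j+1}$ with a vector $z' \equiv z \pmod{\mm^{a+1}\Wb}$.  By
Nakayama's lemma, the image still contains $\mm^a R^d$ when $z'$ takes
the place of~$z$.  As $\pair{z'}{e} \in \mm^{a+1}$, there is a vector
$e' \in \mm\Wb$ with $\pair{z'}{e'} = \pair{z'}{e}$ and
$\pair{z_i}{e'} = 0$ for $i \neq j+1$.  The vector $e - e'$ lies
outside $\mm\Wb$ and is orthogonal to $z_1,\ldots,z_j,z'$.  This
completes the induction.

We may thus assume that $e \notin \mm\Wb$ is orthogonal to all
the~$z_i$.  Pairing with the $z_i$ has cokernel of finite length.  So
if $\sigma$ is a high power of~$\sigma_0$, there is an $x \in \mm\Wb$
with $\pair{z_d}{x} = \sigma$ and $\pair{z_i}{x} = 0$ for $i < d$.
Apply Lemma~\ref{exchange} with $j = d$, $z = e + x$, and $a = 1$.
The new $z_d$ is congruent to~$e$ modulo $\mm\Wb$, as required.
\end{proof}

\begin{prop} \label{nondegenerate}
A frame on~$Y$ that is nondegenerate on the marked fibers can be made
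nondegenerate everywhere by finitely many modifications, without
changing the concordance class of its reduction on any marked fiber.
\end{prop}
\begin{proof}
Apply Proposition~\ref{removal} to the generic point of a component
of~$Z$ of maximal dimension.  If $\dim Z > 0$, at most finitely many
closed points are added to~$Z$, and if $\dim Z = 0$, none are.  Either
the dimension of~$Z$ or its number of components of maximal dimension
therefore drops, and repetition makes $Z$ empty.  The assertion about
marked fibers follows from Lemma~\ref{modification}(c).
\end{proof}

Both halves of the Theorem follow.  By Lemma~\ref{stable}(b), an
element of rank~$r$ in $\KSp(X,L)$ can be written as
\begin{equation} \label{class}
  [W] - \sum_{i=1}^p [H(F_i)],
\end{equation}
where the $F_i$ are line bundles.  Take $T = \Spec k$ and the frame
in~$W$ with all $s_i = 0$.  A modification does not
change~(\ref{class}), because $H(M) \cong H(P)$.  By
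Proposition~\ref{nondegenerate} we may assume that the frame is
nondegenerate, and then (\ref{class}) is the class of its reduction.

Next, let $E$ and~$E'$ be symplectic bundles of rank~$r$ with the same
class.  By Lemma~\ref{stable}(a), the relations defining $\KSp(X,L)$
hold in the monoid of concordance classes.  Thus $E$ and~$E'$ agree in
the group completion of this monoid, so $E \oplus G$ is concordant to
$E' \oplus G$ for some~$G$.  By Lemma~\ref{stable}(b), we may take $G
= H(F)$ with $F = F_1 \oplus \cdots \oplus F_p$ a sum of line bundles.
Let $W_1,\ldots,W_l$ be a chain of direct concordances from $E \oplus
G$ to $E' \oplus G$.

Form $T$ from affine lines $T_0,\ldots,T_{l+1}$, each with
coordinate~$t$, by gluing $1 \in T_i$ to $0 \in T_{i+1}$.  Mark the
points $0 \in T_0$ and $1 \in T_{l+1}$.  The constant family $E \oplus
G$ over~$T_0$, the families $W_i$ over~$T_i$, and the constant family
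$E' \oplus G$ over~$T_{l+1}$ glue to a symplectic bundle~$W$ on $X
\times T$.  Define a map $F \to W$ to be $1-t$ times the inclusion $F
\subset G$ over~$T_0$, zero over $T_1,\ldots,T_l$, and $t$ times the
inclusion over~$T_{l+1}$.  This is a frame, nondegenerate on the two
marked fibers, where its reductions are $E$ and~$E'$.
Proposition~\ref{nondegenerate} yields a symplectic bundle of rank~$r$
on $X \times T$ whose restrictions to the marked fibers are concordant
to $E$ and~$E'$.  Its restrictions to the schemes $X \times T_i$ join
these two by a chain of direct concordances.  Hence $E$ and~$E'$ are
concordant. \qed

\section*{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{surfaces}]
Concordance preserves Chern classes because Chow groups are homotopy
invariant.  Conversely, let $E$ and~$E'$ have the same rank and Chern
classes.  In rank at most one they are isomorphic.  In rank at least
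three, general sections of $E^\vee(m)$ and $E'^\vee(m)$ vanish nowhere
for $m \gg 0$, so both bundles surject onto~$\OO(m)$.  The two kernels
have equal Chern classes, and scaling the extension class shows that
each bundle is concordant to the sum of its kernel and~$\OO(m)$.  By
induction we may assume that the rank is two.  Then $E$ and~$E'$ are
symplectic for $L = \det E$.  On a smooth surface the cycle class map
$\CH^2(X) \to K_0(X)$ is injective, and a class in $K_0(X)$ is
determined by its rank and Chern classes \cite[Example~15.3.6]{Ful}.
By the Theorem, it remains to show that the forgetful map $\KSp(X,L)
\to K_0(X)$ is injective.

The theory $\GW^{[2]}(-,L)$ satisfies Nisnevich descent~\cite{Sch}.
Let $\GG_i$ denote its homotopy sheaves on~$X$.  Where $L$ is trivial,
these are
\[
  \GG_0 = \mathbb{Z}, \qquad \GG_1 = 0, \qquad
  \GG_2 = \mathbf{K}^{MW}_2,
\]
with $\GG_0$ detected by the rank.  The forgetful map from $\GG_2$ to
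the $K$-theory sheaf $\KK_2 = \mathbf{K}^M_2$ is the natural
surjection, whose kernel is the unramified sheaf~$\mathbf{I}^3$; see
\cite[Chapters~3 and~7]{Mor} and \cite{AF}.  The function field of a
surface over an algebraically closed field is~$C_2$, so its threefold
Pfister forms are isotropic, and $\mathbf{I}^3$ vanishes on the small
Nisnevich site of~$X$.  Thus $\GG_2 \to \KK_2$ is an isomorphism.

Since $X$ has Nisnevich cohomological dimension at most two, the
descent spectral sequence shows that every element of rank zero in
$\KSp(X,L)$ comes from $H^2(X,\GG_2)$.  By naturality, the resulting
map from this group to $K_0(X)$ is the composite
\[
  H^2(X,\GG_2) \cong H^2(X,\KK_2) \cong \CH^2(X) \to K_0(X),
\]
which is injective.  Hence so is the forgetful map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cobordism}]
By definition, (i) implies~(ii).  Condition~(iii) says that $E'$ has
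the same Chern classes as some twist~$E(d)$, and this is equivalent
to~(ii) by \cite[Theorem~1.1]{AKW}.  If it holds, then $E(d)$ and~$E'$
are concordant by Corollary~\ref{surfaces}.  The projectivization of a
direct concordance is an $\Aff^1$-$h$-cobordism
\cite[Section~6]{AKW}, and $\PP(E(d)) = \PP(E)$.  This gives~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{topological}]
For a smooth cellular complex variety, Zibrowius~\cite{Zib} proves
that the comparison map $\GW^{[q]}_0(X) \to KO^{2q}(X(\mathbb C))$ is
an isomorphism for every~$q$.  The case $q = 2$ identifies
$\KSp(X,\OO_X)$ with the Grothendieck group of topological symplectic
bundles.  The map $B\mathrm{Sp}_r(\mathbb C) \to B\mathrm{Sp}$ is
$(2r+3)$-connected, and $X(\mathbb C)$ has real dimension at
most~$2r$.  So the topological symplectic bundles of rank~$r$
correspond bijectively to the elements of rank~$r$ in that group.  The
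Theorem now gives both existence and uniqueness.
\end{proof}

\end{document}
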